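# Every Step of the Staircase: Exponentially Long Cascades of Metastable Vacua in Renormalizable Supersymmetric Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct renormalizable, anomaly-free supersymmetric theories with $10N+2$ chiral superfields whose vacua form a tower of $2^N$ levels, none with a flat or tachyonic direction. The top energy stays fixed as $N$ grows, while the ground-state energy is positive and doubly exponentially small. No input parameter is exponentially small. We determine the destination of the least-action bounce out of every level, using inequalities valid in the full field space. For one ordering of the mass parameters, each vacuum decays to the one directly beneath it, so a system starting at the top passes through all $2^N$ vacua. For the opposite ordering, the top collapses to the ground state in one step. We also show that no renormalizable theory has a cascade more than exponentially long in its number of fields. If wall tensions differ only by polynomial factors, an exponentially long cascade requires a doubly exponential range of energies.

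## I. Introduction

A theory with many vacua raises two questions: what their energies are, and in which order they are visited. Both matter when metastable states are used to break supersymmetry [1] or to relax the vacuum energy [2,3].

Dienes and Thomas [4] addressed both in a $U(1)^N$ moose with $N+1$ chiral superfields. They found a tower of $N-1$ vacua, with a fixed top energy and a ground-state energy of order $1/N$. Their superpotential has degree $N+1$, their gauge group has mixed anomalies, and their perturbativity condition requires $g^2$ to fall faster than $2^{-N}$. Using a triangle approximation to the barriers, they found that most vacua *collapse* directly to the ground state. A *cascade* through successive metastable vacua occurred in at most the top $0.23\%$ of the tower.

Exponentially many vacua are by now familiar in field theory [5–7]. An exponentially long cascade is harder to obtain. With $N$ decoupled two-state sectors, a cascade ends after at most $N$ steps, and in flux landscapes the fastest decay is often a giant leap past many vacua [8]. Long sequences of small steps do occur in washboard potentials [2] and in membrane models with shrinking steps [9]. The clockwork mechanism [10] even provides an exponentially long valley in a renormalizable theory. However, we know of no renormalizable model in which an exponentially long sequence of decays has been shown to dominate over all shortcuts.

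In this paper we give such a model, and establish the following.

- First, a renormalizable, anomaly-free theory with $O(N)$ fields has a tower of $2^N$ supersymmetry-breaking vacua. The top energy is fixed, and the bottom energy is smaller by a factor below $e^{-3^N}$.
- Second, the dominant decay of every vacuum can be identified. For suitable masses, the cascade covers the entire tower and has $2^N-1$ steps.
- Third, this length is optimal up to the base of the exponential. The doubly exponential range of energies is unavoidable when tensions differ by at most powers of $N$.

As in Ref. [4], we use the tree-level potential, neglect gravity, and compare decays by their bounce actions. We make no further approximation.

Our vacua are ordered by the reflected Gray code [11]. Exponentially long descents on a hypercube are well known in discrete optimization [12,13], and we borrow that idea. There, however, the allowed moves are prescribed. A bounce may change any number of fields at once, and all such competitors must be excluded.

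Sect. II presents the model and its vacua, Sect. III the decays, and Sect. IV the spectrum. Sect. V derives the general limits, and Sect. VI discusses what remains open.

## II. The General Framework

The model is a chain of sites $k=0,\dots,N-1$. Each site carries ten neutral chiral superfields, $\Psi_{ka}$ and $Y_{ka}$ with $a=1,\dots,5$. All kinetic terms are canonical. We write
$$(\Psi_{k1},\dots,\Psi_{k5})=(v_ks_k,\ \mu t_k,\ \mu x_k,\ \mu u_k,\ \mu z_k),$$
where $v_k$ and $\mu$ are mass scales with $v\le v_k\le 2v$. With the boundary constants $t_N=z_N=1$, define
$$\begin{aligned}
f_{k1}&=s_k^2-1, & f_{k2}&=t_k-s_kt_{k+1},\\
f_{k3}&=x_k-w(t_k)z_{k+1}, & f_{k4}&=u_k-x_k^2,\\
f_{k5}&=z_k-u_k(4x_k-3u_k), & w(t)&=\tfrac12(1+\delta)+\tfrac12(1-\delta)t .
\end{aligned}\tag{1}$$

The model has three ingredients. The heavy fields $s_k$ act as two-state spins and control the wall tensions. The lighter fields $t_k,x_k,u_k,z_k$ convert the spin configuration into a number $z_0$. Finally, $z_0$ sets the mass in a Fayet–Iliopoulos model [14], consisting of a $U(1)$ gauge field with coupling $g$, a term $\xi$, and superfields $\Phi_\pm$ of charge $\pm1$. The superpotential is
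$$W=\lambda\sum_k\Big(v_k^2Y_{k1}f_{k1}+\mu^2\sum_{a=2}^5Y_{ka}f_{ka}\Big)+m z_0\Phi_+\Phi_- .\tag{2}$$
It is cubic, and the charged matter is vector-like. All parameters are positive, and we take $\xi\le\mu^2$.

With $F_{ka}=\partial W/\partial\Psi_{ka}$, the scalar potential is
$$V=Q+\sum_{k,a}|F_{ka}|^2+m^2|z_0|^2\big(|\phi_+|^2+|\phi_-|^2\big)+\frac{g^2}{2}\big(\xi+|\phi_+|^2-|\phi_-|^2\big)^2,\tag{3}$$
where
$$Q=\lambda^2\sum_k\Big(v_k^4|f_{k1}|^2+\mu^4\sum_{a=2}^5|f_{ka}|^2\Big).$$

We introduce
$$E=m^2\xi,\qquad R=\frac{10^{-3}}{\sqrt N},\qquad V_*=\tfrac14\lambda^2\mu^4R^2,$$
and a single small parameter,
$$\epsilon=\max\Big\{\delta^6,\ \frac{N\mu^2}{v^2},\ \frac{m^2}{g^2\xi},\ \frac{E}{V_*}\Big\}.\tag{4}$$
Throughout, $\epsilon$ is below a sufficiently small absolute constant, and in particular $\delta\le1/10$. Constants implied by $O(\cdot)$ are independent of $N$ and of all parameters.

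**Result 1 (the tower).** *Up to gauge transformations, $V$ has exactly $2^N$ local minima below $V_*$. In each, every scalar except the eaten Goldstone boson has positive squared mass. Their energies, for $n=0,\dots,2^N-1$, satisfy*
$$(1-7\epsilon)E\zeta_n^2\le V_n\le E\zeta_n^2,\tag{5}$$
*where the numbers $\zeta_n$ depend only on $\delta$ and obey*
$$\zeta_0=1,\qquad 0<\zeta_{n+1}\le4\delta^3\zeta_n,\qquad \zeta_{2^N-1}^2\le(4\delta^3)^{3^N-1}.\tag{6}$$
*The last of these vacua is the global minimum.*

### A. Example: $N=3$

The equations $f=0$ have one solution for each choice of signs $s_k=\eta_k=\pm1$. In it,
$$t_k=\prod_{i\ge k}\eta_i\equiv(-1)^{b_k},\qquad z_k=G\big(\delta^{b_k}z_{k+1}\big),\qquad G(x)=4x^3-3x^4,\tag{7}$$
with $b_k\in\{0,1\}$. For any $N$, we label this solution by $n=\sum_kb_k2^k$ and call its value of $z_0$ $\zeta_n$. For $N=3$, at leading order in $\delta$, the solutions are as follows.

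| $n$ | $b_2b_1b_0$ | $\eta_2\eta_1\eta_0$ | $\zeta_n$ |
|---|---|---|---|
| 0 | 000 | $+++$ | $1$ |
| 1 | 001 | $++-$ | $4\delta^3$ |
| 2 | 010 | $+--$ | $4^4\delta^9$ |
| 3 | 011 | $+-+$ | $4^4\delta^{12}$ |
| 4 | 100 | $--+$ | $4^{13}\delta^{27}$ |
| 5 | 101 | $---$ | $4^{13}\delta^{30}$ |
| 6 | 110 | $-+-$ | $4^{13}\delta^{36}$ |
| 7 | 111 | $-++$ | $4^{13}\delta^{39}$ |

Consecutive levels differ in a single spin. Repeated powering, a standard way to produce doubly exponentially small numbers, generates the hierarchy. We chose $G$ to have attracting fixed points at both $0$ and $1$, so that errors do not grow along the chain.

### B. Results for general $N$

We prove Result 1 in four steps.

*Ordering.* On $(0,1]$ we have $x^3\le G(x)\le\min(1,4x^3)$, and $G(1)=1$ gives $\zeta_0=1$. Let $n'>n$, and let $k$ be the highest digit in which they differ. Then
$$\frac{z_k'}{z_k}=\frac{G(\delta z_{k+1})}{G(z_{k+1})}\le4\delta^3 .$$
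If $z'_{i+1}/z_{i+1}\le4\delta^3$, then whatever the digits at site $i$,
$$\frac{z'_i}{z_i}\le\frac{4(4\delta^3)^3}{\delta^3}\le4\delta^3 .$$
Hence $\zeta_{n'}\le4\delta^3\zeta_n$. When all $b_k=1$, the quantities $y_k=2\delta^{3/2}z_k$ satisfy $y_k\le y_{k+1}^3$. This gives the last inequality of Eq. (6).

*Using $f$ as coordinates.* Regard $f$ as a prescribed vector in $\mathbb C^{5N}$ with Euclidean norm $\|f\|\le R$. Equations (1) are triangular. For each choice of signs they have one solution, holomorphic in $f$, with $s_k=\eta_k\sqrt{1+f_{k1}}$, and there are no others. We show that these solutions are bounded uniformly in $N$.

First, $|s_k-\eta_k|\le|f_{k1}|$. The errors $e_k=|t_k-(-1)^{b_k}|$ therefore obey
$$1+e_k\le(1+e_{k+1})(1+|f_{k1}|+|f_{k2}|).$$
Thus $e_k\le e^{\sqrt{2N}R}-1<0.002$, and $|w(t_k)-\delta^{b_k}|<0.001$.

Next, suppose that $z_{k+1}$ lies within $0.02$ of $0$ or of $1$, as $z_N$ does. There are two cases.

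- If $z_{k+1}$ is near $1$ and $b_k=0$, then $|x_k-1|\le0.023$. Since $G(1+e)=1-6e^2-8e^3-3e^4$, we have $|G(x_k)-1|\le0.004$.
- Otherwise $|x_k|\le0.11$, and $|G(x_k)|\le0.006$.

In both cases
$$|z_k-G(x_k)|=\big|f_{k4}(4x_k-6x_k^2)-3f_{k4}^2+f_{k5}\big|\le0.012 .$$
So $z_k$ is again within $0.02$ of $0$ or $1$. By induction, all of $s_k,t_k,x_k,u_k,z_k$ have modulus below $2$.

Cauchy's estimates now bound the derivatives of $z_0(f)$ along any unit direction:
$$|z_0'|\le4/R,\qquad|z_0''|\le16/R^2\qquad(\|f\|\le R/2).\tag{8}$$
Since $V\ge Q\ge\lambda^2\mu^4\|f\|^2$, the region $V<V_*$ has $\|f\|<R/2$. It therefore splits into $2^N$ separate pieces labeled by the signs. We call these pieces *wells*.

*One minimum in each well.* In a well, the Jacobian $\partial f/\partial\Psi$ is invertible. We may therefore use $(f,F,\phi_\pm)$ as coordinates in place of $(\Psi,Y,\phi_\pm)$. Stationarity requires $F=0$.

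Put $M^2=m^2|z_0|^2$, so that $M^2\le4\epsilon g^2\xi$. A stationary point with $\phi_-=0$ has $\phi_+=0$, and there $\phi_-$ is tachyonic. A stationary point with $\phi_-\ne0$ has
$$g^2(\xi+|\phi_+|^2-|\phi_-|^2)=M^2,\qquad M^2\phi_+=0 .$$
If $z_0$ vanished there, stationarity in $f$ would give $f=0$, contradicting $\zeta_n>0$. Hence every local minimum has
$$\phi_+=0,\qquad Y=0,\qquad|\phi_-|^2=\xi-M^2/g^2 .$$
These values also minimize $V$ at fixed $f$. The remaining potential is
$$U(f)=Q(f)+E|z_0|^2\Big(1-\frac{m^2|z_0|^2}{2g^2\xi}\Big).\tag{9}$$

Along any real unit direction, $Q''\ge2\lambda^2\mu^4$. By Eq. (8), the second derivative of the other term is $O(E/R^2)=O(\epsilon\lambda^2\mu^4)$. Thus $U$ has positive Hessian throughout $\|f\|\le R/2$. It is at least $V_*$ on the boundary and at most $E$ at the center. It therefore has exactly one stationary point in this ball, a nondegenerate minimum.

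The other directions are also stable. The variables $F$ appear as $|F|^2$, the field $\phi_+$ appears at quadratic order as $2M^2|\phi_+|^2$, and the minimum in $|\phi_-|$ is nondegenerate.

*Energies.* We have $V_n\le U(0)\le E\zeta_n^2$. At the minimum,
$$V_n\ge\lambda^2\mu^4\|f\|^2+(1-2\epsilon)E|z_0|^2,\qquad\zeta_n\le|z_0|+4\|f\|/R .$$
The Cauchy–Schwarz inequality gives
$$\zeta_n^2\le V_n\Big[\frac4{V_*}+\frac1{(1-2\epsilon)E}\Big]\le(1+7\epsilon)\frac{V_n}E .$$
This proves Eq. (5). Outside the wells $V\ge V_*$, so the lowest of these vacua is the global minimum, and Result 1 follows. We will use the consequence
$$V_{n'}\le17\epsilon\,V_n\qquad(n'>n).\tag{10}$$

### C. Perturbativity and mass scales

Sect. III will require $\epsilon=c/N$, with $c$ a small absolute constant. One choice that achieves this is
$$\delta=\Big(\frac cN\Big)^{1/6},\qquad v=\frac{N\mu}{\sqrt c},\qquad\xi=\mu^2,\qquad g=\lambda,\qquad m=\frac{\sqrt c\,\lambda\mu}{2000\,N}.\tag{11}$$
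Here $\lambda\le1$ is arbitrary, and $\mu$ is chosen to hold $E$ fixed. Every ratio of input scales is polynomial in $N$.

The hierarchy does not come from a delicate cancellation. Suppose we change the coefficients of the subtracted terms in $f_{k2},\dots,f_{k5}$ by at most $c'\delta/N$, with $c'$ a small constant. On bounded fields this acts as a shift of $f$ of norm below $R/2$, so the bounds above hold on a ball of half the radius. At $f=0$, the factor $w(t_k)$ remains within $\delta/2$ of $\delta^{b_k}$. Hence $|z_k|$ remains within constant factors of $\delta^{3b_k}|z_{k+1}|^3$, and the ordering argument goes through with different constants.

Each field appears in a bounded number of interactions, with Yukawa couplings at most $4\lambda$. The loop-counting parameter is thus of order $\lambda^2/16\pi^2$ for every $N$. The equations that define $\zeta_n$ receive no perturbative corrections [15]. We therefore expect loops to give only small relative corrections, negligible for our purposes when $\lambda^2\ll1/N$. This expectation is not part of the results proved here.

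## III. Dynamics on the Vacuum Tower

The decay rate of vacuum $n$ is proportional to $e^{-B_n}$, where $B_n$ is the least action of a bounce [16]. For a Euclidean configuration tending to that vacuum, let
$$T=\int d^4x\,|\partial\phi|^2,\qquad P=\int d^4x\,(V_n-V),$$
where $\phi$ denotes all the scalars. Stationarity under dilations gives $T=2P$ for any bounce, so its action is $T/2=T^2/4P$.

We use the following known theorem. Let the potential be a polynomial of degree at most four, bounded below, with a nondegenerate local minimum that is not global. Then the infimum
$$B_n=\inf_{P>0}\frac{T^2}{4P}\tag{12}$$
is attained [17]. A suitably dilated minimizer is a bounce of least action [18], and every such bounce is $O(4)$-symmetric about some point [19].

To apply this to our gauge theory, take any configuration and set the gauge field, $Y$ and $\phi_+$ to zero. Replace $\phi_-$ by the real field $\rho=\min(|\phi_-|,\sqrt\xi)$. By Eq. (3) and $|\partial\rho|\le|D\phi_-|$, this increases neither $V$ nor the covariant gradient energy.

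The theorem applies to the truncated theory of $(\Psi,\rho)$, and its solutions solve the full equations. The Maxwell action is nonnegative and dilation-invariant, so no bounce of the full theory has smaller action. A bounce with equal action truncates to a minimizer with the same fields $\Psi$.

### A. Bounds on the bounce action

Set $\beta=27\pi^2/2$. We need two inequalities, valid for any potential $V\ge0$. They are versions of Brown's thin-wall lemma [20]; see also the multi-field lower bounds of Ref. [21]. We derive them in the form required here.

*Upper bound.* For any path $\Gamma$ from vacuum $n$ to a lower vacuum $n'$,
$$B_n\le\frac{\beta\,\sigma_+^4}{(V_n-V_{n'})^3},\qquad\sigma_+=2\int_\Gamma\sqrt V\,|d\phi| .\tag{13}$$

To see this, fix $\kappa>0$ and let $I=\int_\Gamma\sqrt{V+\kappa}\,|d\phi|$. Take a radial configuration equal to vacuum $n$ for $r\ge r_0$. Going inward, let it follow $\Gamma$ at speed $|\phi'|=\sqrt{V+\kappa}$, stopping if it reaches vacuum $n'$. Then
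$$T\le2\pi^2r_0^3I,\qquad P\ge\tfrac12\pi^2r_0^4(V_n-V_{n'})-2\pi^2r_0^3I .$$
The choice $r_0=6I/(V_n-V_{n'})$ gives $T^2/4P\le216\pi^2I^4/(V_n-V_{n'})^3$. Letting $\kappa\to0$ proves Eq. (13).

*Lower bound.* Every $O(4)$-symmetric bounce $\phi(r)$ has $V(\phi(0))<V_n$. Its action $S$ satisfies
$$S\ge\frac{\beta\,\sigma_-^4}{[V_n-V(\phi(0))]^3},\qquad\sigma_-=2\int\sqrt{(V-V_n)_+}\,|d\phi|,\tag{14}$$
where the integral runs along the bounce and $(y)_+=\max(y,0)$.

Indeed, an $O(4)$-symmetric gauge field is pure gauge. The scalar equations then give
$$\frac{d}{dr}\big(|\phi'|^2-V\big)=-\frac6r|\phi'|^2 .$$
The bracket decreases from $-V(\phi(0))$ to $-V_n$. Therefore
$$|\phi'|^2\ge V-V_n,\qquad\int\frac{dr}{r}|\phi'|^2=\frac{V_n-V(\phi(0))}6 .$$
The first relation gives $\int dr\,|\phi'|^2\ge\sigma_-/2$. Also $S=\pi^2\int dr\,r^3|\phi'|^2$. Equation (14) now follows from Hölder's inequality,
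$$\Big(\int dr\,|\phi'|^2\Big)^4\le\Big(\int dr\,r^3|\phi'|^2\Big)\Big(\int\frac{dr}r|\phi'|^2\Big)^3 .$$

### B. The dominant decay

Define the spin tensions $\sigma_k=\frac83\lambda v_k^3$. They lie between $\sigma=\frac83\lambda v^3$ and $8\sigma$.

**Result 2 (the decay rule).** *Suppose that any two of the $\sigma_k$ differ by at least $\Delta$, where $C\epsilon\sigma\le\Delta\le\sigma$ and $C$ is a sufficiently large absolute constant. For $n<2^N-1$, let $j$ be the site of smallest tension among those with $b_j=0$. Let $n^*$ be obtained from $n$ by complementing the digits $b_j,\dots,b_0$. Then every least-action bounce out of vacuum $n$ has its center in well $n^*$ and meets no third well. Its action is*
$$B_n=\frac{27\pi^2}{2}\,\frac{\sigma_j^4}{V_n^3}\,\big[1+O(\epsilon)\big].\tag{15}$$
*Every $O(4)$-symmetric bounce centered in any other well has action at least $(1+\Delta/\sigma_j)B_n$.*

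The idea is that, by Eq. (10), all lower vacua offer nearly the same energy gain. The decay therefore selects the cheapest wall.

*The cost of one flip.* By Eq. (7), vacua $n$ and $n^*$ differ only in the sign $\eta_j$, and $n^*>n$. Let $\Gamma$ be the straight segment between them in the variables $(\Psi,\rho)$.

At both ends $\lambda^2v^4\sum_k|f_{k1}|^2\le V_n\le\lambda^2\mu^4$. Along $\Gamma$, the vector $s$ is therefore within distance $\mu^2/v^2$ of a vector $\bar s$ in which $\bar s_j$ runs linearly between $\pm1$ and all other entries are $\pm1$. The remaining $4N$ constraints are each $O(1)$, because all the dimensionless fields have modulus below $2$. The last two terms of Eq. (3) total at most $5E$. Hence
$$\sqrt V\le\lambda v_j^2(1-\bar s_j^2)+O(\sqrt N\lambda\mu^2).$$
The squared length of $\Gamma$ is $4v_j^2+O(N\mu^2)$, and the mean of $1-\bar s_j^2$ is $2/3$. Thus $\sigma_+\le\sigma_j[1+O(\epsilon)]$. Equations (10) and (13) give
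$$B_n\le\frac{\beta\sigma_j^4}{V_n^3}\,[1+O(\epsilon)].\tag{16}$$

*The cost of any route.* Consider any $O(4)$-symmetric bounce. Let $N_k$ count the changes of $\eta_k$ in the sequence of wells that it meets. Following Bogomolny's argument [22], put $\omega_k=\mathrm{Re}(s_k-s_k^3/3)$.

Outside the wells, $V_n\le\epsilon V_*\le\epsilon V$, and so
$$V-V_n\ge(1-\epsilon)\lambda^2\sum_kv_k^4|s_k^2-1|^2 .$$
Since $|d\phi|^2\ge\sum_kv_k^2|ds_k|^2$, the Cauchy–Schwarz inequality gives
$$\sqrt{V-V_n}\,|d\phi|\ge\sqrt{1-\epsilon}\,\sum_k\lambda v_k^3\,|d\omega_k| .$$

Inside a well, $|s_k-\eta_k|\le\mu^2/v^2\le\epsilon$, so $\omega_k$ is within $2\epsilon^2$ of $\frac23\eta_k$. Each change of $\eta_k$ thus requires $\omega_k$ to cross an interval of length $\frac43-4\epsilon^2$ outside all wells. It follows that $\sigma_-\ge(1-\epsilon)\sum_kN_k\sigma_k$. By Eq. (14),
$$S\ge\frac{\beta(1-\epsilon)^4}{V_n^3}\Big(\sum_kN_k\sigma_k\Big)^4 .\tag{17}$$
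No assumption has been made about the path. In particular, flipping several spins simultaneously saves no tension at this accuracy.

*Comparison.* The center of the bounce has $V<V_n$, so it lies in a well $n'>n$. Let $k$ be the highest digit in which $n$ and $n'$ differ. Then $n$ has $b_k=0$, and the two wells have opposite $\eta_k$. The bounce must therefore flip at least one spin at a site with $b_k=0$.

Consequently $\sum_kN_k\sigma_k\ge\sigma_j$, and Eqs. (16) and (17) prove Eq. (15). Unless the bounce flips spin $j$ exactly once and flips nothing else, the sum is at least $\sigma_j+\Delta$. In that case
$$S/B_n\ge[1-O(\epsilon)](1+\Delta/\sigma_j)^4\ge1+\Delta/\sigma_j$$
for large enough $C$. This proves Result 2.

The field cannot overshoot into another well after nucleation. Inside the light cone of the bubble's center, it depends only on the proper time $\tau$, and
$$\frac{d}{d\tau}\big(|\dot\phi|^2+V\big)=-\frac6\tau|\dot\phi|^2 .$$
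Thus $V$ stays below $V_n<V_*$, and the interior remains in well $n^*$.

### C. Collapse and cascade behavior

Take the parameters of Eq. (11) and
$$v_k=v\,(1+k/N)^{1/3}.\tag{18}$$
Then $\Delta=\sigma/N$, and Result 2 applies once $c\le1/C$. The tensions increase with $k$, so $j$ is the lowest zero digit of $n$. Complementing $b_j,\dots,b_0$ then adds one to $n$. The dominant decays are
$$0\to1\to2\to\cdots\to2^N-1 .\tag{19}$$
**The cascade visits every vacuum in the tower.**

The preference for this route is strong. Equations (4) and (15) show that every $B_n$ is at least of order $(N/\epsilon)^9/\lambda^2$. There are fewer than $4^N$ competing pairs of initial and final wells. Each has a weight $e^{-S}$ smaller than the dominant one by a factor of at least $e^{B_n/2N}$. Their total relative weight therefore tends to zero as $N\to\infty$.

Now reverse the order of the $v_k$. Then $j$ is the highest zero digit, and each decay lengthens the leading block of ones in $n$. No trajectory has more than $N$ steps, and the top vacuum collapses directly to the ground state. The energies in Eq. (5) are the same in both cases, up to relative corrections $O(\epsilon)$. Changing the tensions by less than a factor of two has changed the number of steps from $2^N-1$ to one.

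### D. An explicit example

For $N=3$, Result 2 gives the following patterns.

| Ordering | Dominant trajectories |
|---|---|
| $\sigma_0<\sigma_1<\sigma_2$ | $0\to1\to2\to3\to4\to5\to6\to7$ |
| $\sigma_0<\sigma_2<\sigma_1$ | $0\to1\to6\to7$; $\ 2\to3\to4\to5\to6\to7$ |
| $\sigma_2<\sigma_1<\sigma_0$ | $0\to7$; $\ 1\to6\to7$; $\ 2\to5\to6\to7$; $\ 3\to4\to7$ |

In the last case, vacua $0$ through $3$ are never reached by a dominant decay. They form a "forbidden city" in the sense of Ref. [4]. In the first case, only the top vacuum has this property.

## IV. Spectrum of the Model

The $U(1)$ is Higgsed in every vacuum. The gauge boson has squared mass $2g^2|\phi_-|^2=2g^2\xi\,[1+O(\epsilon)]$, nearly independent of $n$.

The Cauchy estimate in Eq. (8) applies to each dimensionless field. It bounds the inverse of the mass matrix $\partial^2W/\partial Y\partial\Psi$. With the parameters of Eq. (11), the supersymmetric masses of the neutral multiplets are therefore at least $\lambda\mu$ times an inverse power of $N$, on every level.

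The position in the tower shows up in the light sector. Each vacuum breaks supersymmetry and has a massless Goldstino. The direction $\phi_+$ at $F=0$ shows that there is also a complex scalar with positive squared mass at most $2m^2|z_0|^2$. By Eqs. (5) and (9), this bound is $O(V_n/\xi)$, so it falls at each step of the cascade.

## V. Limits on Long Cascades

We now consider general theories, and show that the main features of our model are essentially forced.

*Length.* Take any renormalizable tree-level potential in $D$ real fields. Its stationary points solve polynomial equations of degree at most three. By Milnor's bound [23], such a set has at most $3\cdot5^{D-1}$ connected components. The potential is constant on each component, and each decay lowers the energy. A cascade therefore has fewer than $3\cdot5^{D-1}$ steps.

Our model has $D=20N+4$ and $2^{(D-4)/20}-1$ steps. Thus the greatest possible length of a cascade is exponential in $D$, and only the base can be improved.

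*Energies and lifetimes.* Take a potential to which Eq. (12) applies, and measure energies from its ground state. Consider a cascade through vacua with energies $V_0>V_1>\cdots$. Suppose that each dominant bounce has $\sigma_-\ge\sigma$. Suppose also that each vacuum can be joined to the ground state by a path with $\sigma_+\le K\sigma$.

The center of the $i$-th bounce relaxes to the next vacuum, so its energy is at least $V_{i+1}$. Equations (13) and (14) give
$$\frac{\beta\sigma^4}{(V_i-V_{i+1})^3}\le B_i\le\frac{\beta K^4\sigma^4}{V_i^3}.$$
Each step must therefore release at least a fraction $K^{-4/3}$ of the remaining energy. Iterating, and using the same bounds once more, we find
$$V_i\le V_0\,e^{-iK^{-4/3}},\qquad B_i\ge K^{-4}B_0\,e^{3iK^{-4/3}}.\tag{20}$$

If $K$ is polynomial in $N$, a cascade of length $2^N$ must span a doubly exponential range of energies. Its bounce actions must grow doubly exponentially as well. Our model has $K=O(N)$, as straight paths to the ground state show. Conversely, an exponentially long cascade with roughly even energy steps, as on a washboard, requires an exponentially large $K$.

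## VI. Discussion

Relative to the towers of Ref. [4], the number of vacua has grown from linear to exponential in the number of fields. The ground-state energy has fallen from an inverse power to a double exponential. The cascade now covers the whole tower, and its dominance follows from inequalities on the exact bounce action. The theory is also renormalizable and anomaly-free, and needs no exponentially small coupling.

Several limitations remain. We have not classified stationary points above $V_*$, although no bounce from the tower can be centered at one. Our constants are far from optimal, and we have not computed fluctuation determinants.

In the regime covered by the proof, the bounce actions greatly exceed the value needed for stability over the age of the universe. Equation (19) thus describes the order of decays over unlimited time. By Eq. (20), such slowness in the later steps is a property of every exponentially long cascade with polynomially related tensions.

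Gravity is the most important omission. The critical radius, of order $\sigma_j/V_n$, grows rapidly down the tower. Gravitational corrections will therefore matter for any fixed Planck mass, and supergravity will also shift the zero of energy. We do not claim a solution of the cosmological-constant problem. Whether an exponentially long cascade survives coupling to gravity is the natural next question.
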